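\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Minimax rates for noise covariance kernels]{Minimax Rates for Noise Covariance Kernels in Parabolic SPDEs with Unknown Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60H15, 62G05, 62G10, 62C20}
\keywords{Stochastic partial differential equations, realized covariation, minimax rates, boundary correction, aliasing}

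\begin{document}

\begin{abstract}
We determine how fast the noise covariance $Q$ of a linear parabolic SPDE can be estimated from observations at time step $\Delta$ when the operator $A$ in the equation is unknown. For self-adjoint $A$ with $A^{\gamma/2}Q$ Hilbert--Schmidt, Petersson and Schroers showed that the realized covariation converges at rate $\Delta^{\min(\gamma,1)/2}$. We prove that for $\gamma<1$ the minimax rate is $(\Delta/\log(1/\Delta))^{\gamma/2}$, so the realized covariation is not optimal. We then treat non-symmetric elliptic operators with bounded measurable coefficients, with data given by local averages or point values on a mesh of width $h$. For kernels of smoothness $s$, a boundary-corrected realized covariation attains the rate $\Delta^{\min(s,1)/2}+h^s$, which is minimax if the dimension is at least two or $s\ge1$. For $s>1$ the kernel need not satisfy boundary conditions, and a central limit theorem holds once $h=o(\Delta^{1/(2s)})$.
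\end{abstract}
\maketitle

\section{Introduction and preliminaries}
\subsection{Introduction}
In a spatiotemporal model given by a stochastic partial differential equation (SPDE), the spatial correlation of the noise usually has to be learned from data before the differential operator is known. We study the best possible accuracy for this task in the model
\begin{equation}\label{eq:spde}
\dd X_t+AX_t\dd t=\dd W_t,\qquad t\in[0,1],
\end{equation}
in $H=L^2(\cD)$. Here $\cD\subset\R^d$ is a bounded Lipschitz domain and $W$ is a Wiener process whose trace-class covariance $Q$ has kernel $q$. The solution is observed at the times $i\Delta$, $\Delta=1/n$, either everywhere in space or on a mesh of width $h$.

Petersson and Schroers \cite{PS} estimate $Q$ by the realized covariation $RV=\sum_i(X_{i\Delta}-X_{(i-1)\Delta})^{\otimes2}$ and its spatial discretizations. They assume that $d\le3$, that $A$ is self-adjoint (possibly after reweighting), that $A^{\gamma/2}Q$ is Hilbert--Schmidt and that $X_0$ is regular. Their Theorems 4.7, 4.9 and 4.13 give the rate $\Delta^{\min(\gamma,1)/2}$ and, for $\gamma\ge1$, a central limit theorem. The latter requires $h=o(\Delta^{1/2})$ for local averages and at best $h=O(\Delta^{1/4})$ for point values. The condition on $Q$ includes boundary conditions: under Dirichlet conditions even the kernel $q\equiv1$ is estimated no faster than $\Delta^{1/4}$. We improve these results in three ways.

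First, we find the minimax rate in the model of \cite{PS} under perfect spatial observations (Theorem \ref{thm:log}). It is
\[
\big(\Delta/\log(1/\Delta)\big)^{\gamma/2}\quad\text{for }0<\gamma<1,\qquad \Delta^{1/2}\quad\text{for }\gamma\ge1.
\]
For $\gamma<1$ this is faster than the rate of $RV$. The estimator uses no knowledge of the eigenvalues or eigenvectors of $A$.

Second, for uniformly elliptic operators with bounded measurable coefficients in any dimension, and in all three sampling schemes, we attain the rate
\[
\Delta^{\min(s,1)/2}+h^s
\]
for kernels of smoothness $s>0$ (Theorem \ref{thm:rate}). This covers the anisotropic advection--diffusion equations that \cite{PS} names as a conjectured extension. The initial value needs no regularity, and for $s>1$ the kernel needs no boundary condition. The rate is minimax if $d\ge2$ or $s\ge1$ (Theorem \ref{thm:lower}). In particular, the logarithmic gain disappears without self-adjointness.

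Third, for $s>1$ we prove a central limit theorem under the coupling $h=o(\Delta^{1/(2s)})$, whose exponent is optimal (Theorem \ref{thm:clt}). This yields goodness-of-fit tests for Mat\'ern noise under Dirichlet conditions.

Infinite-dimensional realized covariations were introduced and analyzed in \cite{BSV1,BSV2}, mainly with an adjustment by a known semigroup. Kloster and Benth \cite{KB} use an estimated semigroup on a fixed observation space under long-span asymptotics. Parametric lower bounds for space-time samples of SPDEs are given in \cite{HT}. Several of our tools come from other areas. Recovering a self-adjoint generator from its transition operator is familiar from low-frequency statistics for diffusions \cite{GHR}. Our regression bounds adapt the variational method of \cite{Oliveira}, the self-normalized bounds of \cite{APS,Ziemann} and the multi-step covariances of \cite{Simchowitz}. Local polynomial reconstruction is classical \cite{Wendland} and is applied to covariance kernels of independent curves in \cite{BH}. One of our lower bounds realizes the aliasing phenomenon of \cite{Phillips,HS} by elliptic differential operators.

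Section \ref{sec:perfect} treats perfect observations. Section \ref{sec:sampling} describes the sampling schemes, Section \ref{sec:theory} the asymptotic theory for them, and Section \ref{sec:test} the tests. Heat kernel bounds are collected in Appendix \ref{app:heat} and the proofs in Appendix \ref{app:proofs}.

\subsection{Preliminaries and notation}
We write $\|\cdot\|$ for the norm of $H$ and the operator norm, $\|\cdot\|_2$ for the norm of the Hilbert--Schmidt class $\mathcal L_2(H)$, and $u\otimes v=\langle v,\cdot\rangle u$. Hilbert--Schmidt operators are identified with their kernels. Constants $C,c>0$ may change from line to line. They depend only on $\cD$ and on the parameters $M,\gamma,s,m$ introduced below, and $n$ is assumed to exceed a threshold with the same dependence. We write $u\asymp v$ if $cv\le u\le Cv$. The minimax risk of a class $\mathcal C$ of triples $(A,Q,X_0)$ is
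\[
\mathfrak R(\mathcal C)=\inf_{Q'}\sup_{\mathcal C}\big(\E\|Q'-Q\|_2^2\big)^{1/2},
\]
where $Q'$ ranges over all estimators based on the observations at hand.

Let $S(t)=e^{-tA}$ and let $X$ be the mild solution of \eqref{eq:spde}, with $X_0$ independent of $W$. Put
\[
Z_i=\sqrt n\,X_{i\Delta},\qquad U_i=Z_i-Z_{i-1},\qquad K_\tau=S(\tau\Delta)-\one_{\tau>1}S((\tau-1)\Delta).
\]
Writing $\sqrt n\,W_{\tau\Delta}=Q^{1/2}\beta_\tau$ with a cylindrical Wiener process $\beta$, we have
\begin{equation}\label{eq:U}
U_i=\sqrt n\,K_iX_0+\int_0^iK_{i-\tau}Q^{1/2}\dd\beta_\tau,\qquad i\ge2.
\end{equation}

\section{The minimax rate under perfect spatial observations}\label{sec:perfect}
In this section the functions $X_{i\Delta}$, $0\le i\le n$, are observed. We work under Assumptions 1 and 2 of \cite{PS}, without regularity of $X_0$.

\begin{assumption}\label{ass:sa}
The operator $A$ is self-adjoint and positive definite with compact inverse. The quantities $\tr Q$, $\|A^{\gamma/2}Q\|_2$ and $\E\|X_0\|^4$ are at most $M$.
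\end{assumption}

Let $\mathcal S_\gamma(M)$ be the class of these triples.

\begin{theorem}\label{thm:log}
For all $\gamma,M>0$,
\[
\mathfrak R(\mathcal S_\gamma(M))\asymp
\begin{cases}
\big(\Delta/\log(1/\Delta)\big)^{\gamma/2},&\gamma<1,\\
\Delta^{1/2},&\gamma\ge1.
\end{cases}
\]
The rate is attained by the estimator $\widetilde Q$ in \eqref{eq:tildeQ} if $\gamma<1$ and by $\widehat G_0$ if $\gamma\ge1$.
\end{theorem}

The estimator rests on an exact formula for the bias. Let $B=\Delta A$ have eigenvalues $b_j$ and put $S=S(\Delta)=e^{-B}$. In the stationary regime, $U_i^{\otimes2}$ and $-U_{i+1}\otimes U_i$ have means $G_0=\int_0^\infty K_\tau QK_\tau\dd\tau$ and $G_1=-\int_0^\infty K_{\tau+1}QK_\tau\dd\tau$. In the eigenbasis of $A$,
\begin{equation}\label{eq:G}
(G_0)_{jk}=\frac{2-e^{-b_j}-e^{-b_k}}{b_j+b_k}Q_{jk},\qquad
(G_1)_{jk}=\frac{(1-e^{-b_j})^2}{b_j+b_k}Q_{jk}.
\end{equation}
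Comparing entries gives
\begin{equation}\label{eq:identity}
Q=G_0+\Psi(S)G_1+(\Psi(S)G_1)^*,
\end{equation}
where
\[
\Psi(u)=\frac{u-1-\log u}{(1-u)^2}=\int_0^\infty\frac{\dd r}{(u+r)(1+r)^2}.
\]
Let $\Psi_L$ be the same integral restricted to $r\ge e^{-L}$. Then $0\le\Psi_L\le L+1$ on $[0,1]$.

Put $n_0=\lceil n/2\rceil$ and $\cI=\{n_0,\dots,n-1\}$. Let $\widehat G_0$ and $\widehat G_1$ be the averages of $U_i^{\otimes2}$ and $-U_{i+1}\otimes U_i$ over $\cI$. For $\gamma<1$ set
\[
N=\lceil n^{(1-\gamma)/14}\rceil,\qquad \rho=N^{10}/n,\qquad L=(\log N)/(4C_1),
\]
with the absolute constant $C_1$ of Lemma \ref{lem:log}, and
\[
\widehat C_0=\frac1n\sum_{i\in\cI}Z_i^{\otimes2},\qquad
\widehat C_1=\frac1n\sum_{i\in\cI}Z_{i+1}\otimes Z_i,\qquad
\Lambda=(\widehat C_0+\rho I)^{1/2}.
\]
Let $P$ be the orthogonal projection onto the span of $Z_{n_0},\dots,Z_n$. We define $\widehat S$ as the minimizer of
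\[
\|\Lambda^{-1}(\widehat C_1-S'\widehat C_0)\Lambda^{-1}\|
\]
over self-adjoint $S'$ with $0\le S'\le P$, ties being broken by the least Hilbert--Schmidt norm. This is a finite-dimensional convex problem. Finally,
\begin{equation}\label{eq:tildeQ}
\widetilde Q=\widehat G_0+\Psi_L(\widehat S)\widehat G_1+\big(\Psi_L(\widehat S)\widehat G_1\big)^*.
\end{equation}

The operator $\widehat S$ need not be close to $S$ in norm, since the noise may leave many directions unexcited. We show that it is accurate along the orbit $e^{-tB}G_1$, including the unobserved non-integer times $t$, and that this suffices for taking the logarithm. The constants are not optimized, and the gain is an asymptotic one.

\begin{remark}
The realized covariation does not attain this rate. Take $X_0=0$ and $Q=\mu e^{\otimes2}$, where $e$ is a unit eigenvector of $B$ with eigenvalue in $[2,4]$ and $\mu\asymp\Delta^{\gamma/2}$. Then $\E RV\le G_0\le Q/2$, so the bias is of order $\Delta^{\gamma/2}$.
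\end{remark}

\section{Sampling setting}\label{sec:sampling}
Let $\cD$ be partitioned into finitely many measurable cells $T$ of positive measure and diameter at most $h$. No shape regularity is assumed. We observe $OX_{i\Delta}$, where $O$ is one of the following operators.
\begin{enumerate}[label=(\Alph*)]
\item (Continuous sampling) $Of=f$, and we set $h=0$.
\item (Local averages) $Of=\sum_T\one_T\,|T|^{-1}\int_Tf$.
\item (Point values) $Of=\sum_T\one_Tf(x_T)$ for given points $x_T\in\overline T$.
\end{enumerate}
Sampling at the vertices of a triangulation, as in \cite{PS}, is setting (C) with Voronoi cells. Point values of $X$ are defined in Appendix \ref{app:heat}; those on $\partial\cD$ are never used.

We fit polynomials to the data away from the boundary and extrapolate them up to the boundary. Write $d_x=\operatorname{dist}(x,\partial\cD)$ and $\cD_\delta=\{x\in\cD:d_x\ge\delta\}$. Since $\cD$ is Lipschitz, there is $\delta_0\in(0,1]$ with the following property. For $\delta\le\delta_0$ and every cube $J$ of the lattice $\delta\mathbb Z^d$ that meets $\cD$, we can choose an open ball $\omega_J$ of radius $\delta$, within distance $C\delta$ of $J$, whose concentric double $2\omega_J$ lies in $\cD_\delta$. Fix an integer $m\ge1$. Let $\Pi_Jf$ be the polynomial $\pi$ of degree less than $m$ that minimizes $\|Of-O\pi\|_{L^2(\omega_J)}$, and put $Rf=\sum_J\one_{J\cap\cD}\,\Pi_Jf$.

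\begin{lemma}\label{lem:R}
There is $c_0=c_0(d,m)\in(0,1/2]$ such that for $h\le c_0\delta$ the map $R$ is well defined, linear and reproduces polynomials of degree less than $m$. For $x\in J\cap\cD$ there is a function $r_x$ with
\[
Rf(x)=\int_{\omega_J}r_x(y)\,Of(y)\dd y,\qquad\|r_x\|_{L^2}\le C\delta^{-d/2}.
\]
In particular $|Rf(x)|\le C\sup_{2\omega_J}|f|$, and $\|R\|\le C$ in settings (A) and (B).
\end{lemma}

With $n_1=\lceil n/\log n\rceil$, the \emph{boundary-corrected realized covariation} is
\[
\widehat Q=\frac1{n-n_1}\sum_{i=n_1+1}^n(RU_i)^{\otimes2}.
\]
It is positive semidefinite and does not involve $A$ or its boundary condition.

\section{Asymptotic theory}\label{sec:theory}
\subsection{Regularity conditions}
Fix $M\ge2$, $s>0$ and an integer $m\ge s$.

\begin{assumption}\label{ass:ell}
The operator $A$ is associated with the form
\[
\mathfrak a(u,v)=\int_\cD a\nabla u\cdot\nabla v+(\mathbf b\cdot\nabla u)v+a_0uv
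\]
on $V=H^1_0(\cD)$ (Dirichlet) or $V=H^1(\cD)$ (Neumann). The coefficients are real and measurable with norms at most $M$, and $a(x)\xi\cdot\xi\ge|\xi|^2/M$. The matrix $a$ need not be symmetric.
\end{assumption}

Fix a radial Schwartz function $\varphi$ on $\R^{2d}$ whose Fourier transform equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. For a function $g$ on $\R^{2d}$ put
\[
g_r=r^{-2d}\varphi(\cdot/r)*g,\qquad
\|g\|_{*,r}^2=\int_{\R^{2d}}\sup_{|w-z|<r}|g(w)|^2\dd z.
\]
We use the Plancherel--P\'olya inequality
\begin{equation}\label{eq:PP}
\|g\|_{*,r}\le C\|g\|_{L^2}\quad\text{if $\widehat g$ is supported in }|\xi|\le4/r,
\end{equation}
which follows from $g=g_{r/4}$ and Young's inequality.

\begin{assumption}\label{ass:q}
We have $\tr Q\le M$ and $\E\|X_0\|^4\le M$, and $q$ has an extension, again denoted by $q$, with $\|q\|_{H^s(\R^{2d})}\le M$. In setting (C) only, the extension is also continuous and
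\begin{equation}\label{eq:sampling}
\sup|q|\le M,\qquad\|q-q_r\|_{*,r}\le Mr^s\quad(0<r\le1).
\end{equation}
\end{assumption}

We call $q$ \emph{compatible} if the boundary condition is Neumann or the extension vanishes outside $\overline\cD\times\overline\cD$. Let $\mathcal E_s(M)$ be the class of triples that satisfy Assumptions \ref{ass:ell} and \ref{ass:q} and, if $s\le1$, have a compatible kernel.

\begin{remark}
For self-adjoint positive definite $A$ and $s\le1$, the hypothesis $\|A^{s/2}Q\|_2<\infty$ of \cite{PS} yields a compatible extension in $H^s(\R^{2d})$. Indeed, $\operatorname{dom}(A^{s/2})=[H,V]_s$, so an extension operator, which in the Dirichlet case is extension by zero, can be applied in both variables of the symmetric kernel.

If $s>d$, then \eqref{eq:sampling} follows from $q\in H^s$, with a larger $M$. By \eqref{eq:PP} and a covering argument, the dyadic part of $q$ at frequency $2^k/r$ has $\|\cdot\|_{*,r}$-norm at most $C2^{k(d-s)}r^s$, which is summable over $k\ge0$.
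\end{remark}

\begin{example}[Mat\'ern kernels]\label{ex:matern}
A Mat\'ern kernel $\kappa(x-y)$ of smoothness $\nu$ satisfies Assumption \ref{ass:q}, including \eqref{eq:sampling}, for every $s<s_0=2\nu+d/2$ and some $M$. To see this, note that $\widehat\kappa$ is a smooth symbol of order $-2\nu-d$. Hence the dyadic frequency parts of $\kappa$ satisfy $|\nabla^k\kappa_j(x)|\le C2^{j(k-2\nu)}(1+2^j|x|)^{-d-1}$. Let $q^j$ be $\kappa_j(x-y)$ times a fixed smooth cutoff. Then $\|q^j\|_{H^s}\le C2^{j(s-s_0)}$. If $2^jr\ge1$, then $\|q^j-q^j_r\|_{*,r}\le C\|q^j\|_{*,r}\le C2^{-2\nu j}r^{d/2}$. Otherwise Taylor's formula gives the bound $C(2^jr)^k2^{-js_0}$ for a fixed $k>s_0$. These bounds sum to at most $Cr^{s_0}$.
\end{example}

\subsection{Convergence rates}

\begin{theorem}\label{thm:rate}
Consider any of the settings (A)--(C). Let Assumptions \ref{ass:ell} and \ref{ass:q} hold and let $\max(h/c_0,\sqrt\Delta)\le\delta\le\delta_0$. Suppose that
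\begin{enumerate}[label=(\roman*)]
\item $s\le1$ and $q$ is compatible, or
\item $\delta\ge\sqrt\Delta\log n$.
\end{enumerate}
Then $(\E\|\widehat Q-Q\|_2^2)^{1/2}\le C(\sqrt\Delta+\delta^s)$. In particular, let $h\le c_0\delta_0$ and take the smallest $\delta$ allowed by (i) if $s\le1$ and by (ii) if $s>1$. Then
\[
\sup_{\mathcal E_s(M)}\big(\E\|\widehat Q-Q\|_2^2\big)^{1/2}\le C\big(\Delta^{\min(s,1)/2}+h^s\big).
\]
\end{theorem}

\begin{example}
Let $A$ be the negative Dirichlet Laplacian on $(0,1)$, $X_0=0$ and $q\equiv1$. Then $Q_{j1}=8/(\pi^2j)$ for odd $j$. By \eqref{eq:U} and \eqref{eq:G}, $(\E RV)_{j1}\le(G_0)_{j1}\le Q_{j1}/2$ for $j\ge\sqrt n$. So the bias of $RV$ is at least $c\Delta^{1/4}$, whereas $\widehat Q$ converges at rate $\Delta^{1/2}$.
\end{example}

\begin{theorem}\label{thm:lower}
Let $\cD=(0,1)^d$. In settings (B) and (C), let the cells be congruent cubes with centres $x_T$. If $d\ge2$ or $s\ge1$, then in each of the three settings
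\[
\mathfrak R(\mathcal E_s(M))\asymp\Delta^{\min(s,1)/2}+h^s.
\]
If $d=1$ and $s<1$, then $\mathfrak R(\mathcal E_s(M))\ge c\big((\Delta/\log n)^{s/2}+h^s\big)$.
\end{theorem}

\begin{remark}[Scope]
Two logarithmic gaps remain. For $d=1$, $s<1$ and $h=o(\sqrt\Delta)$, our upper and lower bounds for $\mathcal E_s(M)$ differ by up to $(\log n)^{s/2}$. For incompatible kernels with $s\le1$, case (ii) loses a factor of up to $(\log n)^s$, and we do not know whether a loss is necessary. Moreover, the discrete results of \cite{PS} allow abstract self-adjoint operators and, at slower rates, point sampling of some unbounded kernels. This section does not cover those cases.
\end{remark}

\subsection{Asymptotic normality}

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{ass:ell} and \ref{ass:q} hold with $s>1$. In setting (C), assume also that $a$ is continuous in $\cD$. If $h=o(\Delta^{1/(2s)})$ and $\delta=\max(h/c_0,\sqrt\Delta\log n)$, then
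\[
\Delta^{-1/2}(\widehat Q-Q)\overset d\longrightarrow\cN(0,\Gamma)\quad\text{in }\mathcal L_2(H),\qquad\Gamma Y=Q(Y+Y^*)Q.
\]
\end{theorem}

The limit is the same as for the realized covariation of $W$ itself. By Theorem \ref{thm:lower}, no estimator attains the rate $\sqrt\Delta$ uniformly over $\mathcal E_s(M)$ on regular grids with $h/\Delta^{1/(2s)}\to\infty$.

\section{Goodness-of-fit tests for the noise covariance}\label{sec:test}
We insert $\widehat Q$ into the test of \cite[Section 5]{PS} for the hypothesis $Q=Q_0$. Let $Q_0\ne0$ have eigenvalues $\mu_i$, and let $z_\alpha$ be the $(1-\alpha)$-quantile of $\sum_{j\le i}2\mu_i\mu_j\zeta_{ij}^2$, where the $\zeta_{ij}$ are independent standard normal variables.

\begin{corollary}
Under the conditions of Theorem \ref{thm:clt}, the test that rejects when $n\|\widehat Q-Q_0\|_2^2\ge z_\alpha$ has asymptotic size $\alpha$. Its power tends to one if $Q\ne Q_0$.
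\end{corollary}

This follows from the continuous mapping theorem, since $\Gamma$ has the eigenvalues $2\mu_i\mu_j$, $j\le i$, on symmetric operators. By Example \ref{ex:matern} it applies, under either boundary condition, to all Mat\'ern kernels if $d\ge2$ and to those with $\nu>1/4$ if $d=1$.

\appendix
\section{Heat kernel bounds and pointwise evaluation}\label{app:heat}
Let Assumption \ref{ass:ell} hold. The analytic semigroup $S(t)$ has a kernel $p_t(x,y)$ with
\begin{equation}\label{eq:gauss}
|p_t(x,y)|+t|\partial_tp_t(x,y)|\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad0<t\le1,
\end{equation}
where $C,c$ depend only on $\cD$ and $M$. See \cite{Daners} and \cite[Chapter 6]{Ouhabaz}; the derivative bound follows from the bound for complex times by Cauchy's formula. By De Giorgi--Nash regularity, $p$ and $\partial_tp$ are continuous on $(0,\infty)\times\cD^2$.

Let $k_\tau$ be the kernel of $K_\tau$, $0<\tau\le n$, and put $t_\tau=(1+\tau)\Delta$. The bound on $p$ for $\tau\le2$ and the bound on $\partial_tp$ for $\tau>2$ give
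\begin{equation}\label{eq:k}
|k_\tau(x,x')|\le\frac C{1+\tau}\,g^\tau(x'-x),\qquad\int|u|^2g^\tau(u)\dd u\le Ct_\tau.
\end{equation}
Here $g^\tau$ is a probability density on $\R^d$, which for $\tau>2$ is Gaussian with variance of order $t_\tau$.

Let $\sigma\in L^2(\cD;H)$ be the kernel of $Q^{1/2}$, so that $q(x,y)=\langle\sigma(x),\sigma(y)\rangle$. In setting (C), $\sigma$ is bounded and continuous by Mercer's theorem. By \eqref{eq:gauss}, $S(t)\sigma$ is then continuous in $\cD$ and uniformly bounded. So for $t>0$ the field $X_t$ has a mean-square continuous version in $\cD$, which defines its point values.

\begin{lemma}\label{lem:heat}
\begin{enumerate}[label=(\roman*)]
\item For $x\in\cD$ and $0<t\le1$,
\[
|S(t)1(x)-1|+t|\partial_tS(t)1(x)|\le C\big(t+e^{-cd_x^2/t}\big).
\]
In the Neumann case the exponential can be omitted.
\item As $t\to0$, $t^{-1/2}\int p_t(x,y)(y-x)\dd y\to0$ for almost every $x$. The convergence is locally uniform in $\cD$ if $a$ is continuous.
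\end{enumerate}
\end{lemma}

\begin{proof}
The function $u=p_t(x,\cdot)$ lies in $\operatorname{dom}(A^*)$ and $A^*u=-\partial_tu$. Thus
\begin{equation}\label{eq:weak}
\partial_tS(t)\phi(x)=\langle\phi,\partial_tu\rangle=-\mathfrak a(\phi,u),\qquad\phi\in V.
\end{equation}
Take $\phi=wu$ with $w(y)=e^{c|x-y|^2/t}$ and $c$ as in \eqref{eq:gauss}. Ellipticity and Young's inequality give
\[
\int w|\nabla u|^2\le C\int w\Big(|u\,\partial_tu|+\big(1+|x-y|^2/t^2\big)u^2\Big)\le Ct^{-1-d/2}.
\]
Hence, for bounded $F$,
\begin{equation}\label{eq:grad}
\int|F||\nabla u|\le Ct^{-1/2}\Big(\int t^{-d/2}e^{-c|x-y|^2/t}|F(y)|^2\dd y\Big)^{1/2}.
\end{equation}

(i) In the Neumann case, \eqref{eq:weak} with $\phi=1$ gives $|\partial_tS(t)1|\le C$. In the Dirichlet case the claim follows from \eqref{eq:gauss} if $d_x\le\sqrt t$. Otherwise take $\phi$ supported in the ball of radius $d_x$ around $x$, equal to $1$ on the ball of half that radius, with $|\nabla\phi|\le C/d_x$. Then $\partial_tS(t)1(x)=\langle1-\phi,\partial_tu\rangle-\mathfrak a(\phi,u)$, and \eqref{eq:gauss} and \eqref{eq:grad} give the derivative bound. In both cases this bound shows that $S(t)1$ converges locally uniformly as $t\to0$, necessarily to $1$. Integration in time completes the proof.

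(ii) Let $x$ range over a compact set and let $\chi\in C_c^\infty(\cD)$ equal $1$ near it. Put $\phi(y)=\chi(y)(y-x)_j$. Integration by parts gives $\int a(x)\nabla\phi\cdot\nabla u=O(1)$. So $|\partial_tS(t)\phi(x)|\le C+C\int|a-a(x)||\nabla u|$. By \eqref{eq:grad} this is $o(t^{-1/2})$ at Lebesgue points of $a$, uniformly if $a$ is continuous. Since $S(t)\phi(x)\to0$, we get $S(t)\phi(x)=o(\sqrt t)$. Removing $\chi$ changes this by $O(t)$.
\end{proof}

\section{Proofs}\label{app:proofs}
Put $c_k=\log(2+|k|)/(1+|k|)$. The following variance bound is used throughout.

\begin{lemma}\label{lem:var}
Let $F,F':(0,\infty)\to\mathcal L_2(H)$ satisfy $\|F(\tau)\|_2+\|F'(\tau)\|_2\le C/(1+\tau)$. Put $\zeta_i=\int_0^iF(i-\tau)\dd\beta_\tau$ and define $\zeta_i'$ likewise. Then $|\E\langle\zeta_i,\zeta_j\rangle|\le Cc_{i-j}$, and for a sum over any subset of $\{1,\dots,n\}$,
\[
\E\Big\|\sum_i\big(\zeta_i\otimes\zeta_i'-\E[\zeta_i\otimes\zeta_i']\big)\Big\|_2^2\le Cn\|F\|_{L^2(0,\infty;\mathcal L_2)}^{1/2}\le Cn.
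\]
\end{lemma}

\begin{proof}
By Isserlis' formula the left side equals
\[
\sum_{i,j}\E\langle\zeta_i,\zeta_j\rangle\,\E\langle\zeta_i',\zeta_j'\rangle+\big\langle\E[\zeta_i\otimes\zeta_j'],\E[\zeta_j\otimes\zeta_i']\big\rangle_{\mathcal L_2}.
\]
By It\^o's isometry, each of the four factors has norm at most
\[
C\int_0^\infty\frac{\dd\tau}{(1+\tau)(1+\tau+|i-j|)}\le Cc_{i-j}.
\]
A factor containing $\zeta_i$ is also at most $C\|F\|_{L^2}$. So each summand is at most $Cc_{i-j}^{3/2}\|F\|_{L^2}^{1/2}$, and $\sum_kc_k^{3/2}<\infty$.
\end{proof}

For lower bounds we use Le Cam's method \cite[Theorem 2.2]{Tsybakov}: if two members of $\mathcal C$ with covariances $Q,Q'$ generate data laws with Kullback--Leibler divergence at most $1$, then $\mathfrak R(\mathcal C)\ge c\|Q-Q'\|_2$.

\subsection{Proofs of Section \ref{sec:perfect}}
The first lemma is deterministic.

\begin{lemma}\label{lem:log}
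There is an absolute constant $C_1$ with the following property. Let $0<\alpha<1/2$ and $L\ge1$. Let $B$ be self-adjoint and positive definite, $S=e^{-B}$, $0\le\widehat S\le I$ and $(I+B)^{1+\alpha}G\in\mathcal L_2(H)$. Then
\begin{multline*}
\|(\Psi_L(\widehat S)-\Psi(S))G\|_2\le C_\alpha L^{-\alpha}\|(I+B)^{1+\alpha}G\|_2\\
+e^{C_1L}\sup_{0\le t\le C_1L}\|(\widehat S-S)e^{-tB}G\|_2.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\cX_v$ be the set of finite sums $\sum_j\gamma_je^{-t_jx}$ on $x\ge0$ with $0\le t_j\le v$ and $\sum_j|\gamma_j|\le e^v$. Note that $\cX_v\cX_{v'}\subset\cX_{v+v'}$. We approximate $(e^{-x}+r)^{-1}$ by such sums. The constants in Steps 1 and 2 are absolute.

\emph{Step 1: step functions.} Let $\mu\ge1$, $0<w\le\mu/4$, $|x_0-\mu|\le w$ and $l=\lceil21\mu^2/w\rceil$. Put
\[
\theta_{x_0}(x)=\mathbb P\big(\operatorname{Bin}(l,e^{-x/\mu})\ge le^{-x_0/\mu}\big).
\]
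This is a polynomial in $e^{-x/\mu}$ whose coefficients have absolute sum at most $3^l$. Its monomials have degrees between $le^{-5/4}\ge\mu$ and $l$. Hence $\theta_{x_0}$ and $e^x\theta_{x_0}$ belong to $\cX_{2l}$.

Chernoff's bound gives $|\theta_{x_0}(x)-\one_{x<x_0}|\le e^{-l\,\mathrm{kl}(x)}$, where
\[
\mathrm{kl}(x)=u_0\log\frac{u_0}u+(1-u_0)\log\frac{1-u_0}{1-u},\qquad u=e^{-x/\mu},\quad u_0=e^{-x_0/\mu}.
\]
This function is convex in $x$ and vanishes at $x_0$. By Pinsker's inequality, $l\,\mathrm{kl}(x_0\pm w)\ge2le^{-3}w^2/\mu^2\ge2w$. Therefore
\begin{equation}\label{eq:step}
|\theta_{x_0}(x)-\one_{x<x_0}|\le e^{-2|x-x_0|}\qquad\text{if }|x-x_0|\ge w.
\end{equation}

\emph{Step 2: approximate resolvents.} We claim that for every $r\ge e^{-L}$ there is $\Phi_r\in\cX_{CL}$ such that $\chi_r(x)=1-(e^{-x}+r)\Phi_r(x)$ satisfies $|\chi_r|\le(3/4)^L$ if $r>1/e$, and
\[
|\chi_r(x)|\le\bar\chi_\mu(x):=C\mu L^{-1/2}e^{-|x-\mu|}+\one_{|x-\mu|<\mu^2/(4L)}
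\]
if $r=e^{-\mu}$ with $1\le\mu\le L$.

For $r>1/e$ take $\Phi_r=\sum_{0\le j<L}(1-e^{-x})^j(1+r)^{-j-1}$. Then $\chi_r=((1-e^{-x})/(1+r))^{\lceil L\rceil}$.

For $\sqrt L<\mu\le L$ take $w=\mu^2/(8L)$, so that $l\le CL$. With $\theta_\pm=\theta_{\mu\pm w}$ put $\Phi_r=e^x\theta_-+e^\mu(1-\theta_+)$. Then
\[
\chi_r=(\theta_+-\theta_-)-e^{x-\mu}\theta_--e^{\mu-x}(1-\theta_+).
\]
By \eqref{eq:step}, each of the last two terms has modulus at most $e^{-|x-\mu|}$. The first lies in $[0,1]$ and is at most $e^{-|x-\mu|}$ when $|x-\mu|\ge2w$. This gives the claim.

For $1\le\mu\le\sqrt L$ take $w=1/4$. Put $\Phi=e^x\theta_\mu+e^\mu(1-\theta_\mu)$ and $\Theta=(e^{-x}+r)\Phi$. Both lie in $\cX_{C\mu^2}$, and by \eqref{eq:step},
\[
0\le\Theta-1=e^{x-\mu}\theta_\mu+e^{\mu-x}(1-\theta_\mu)\le2e^{-|x-\mu|}.
\]
Let $k=\lfloor L/\mu^2\rfloor$ and $\chi_r=(1-\Theta)(1-\Theta/3)^k$. Then $1-\chi_r=\Theta\,\pi(\Theta)$ for a polynomial $\pi$ of degree $k$ with absolute coefficient sum at most $2^{k+1}$. So $\Phi_r=\Phi\,\pi(\Theta)\in\cX_{CL}$. Since $1\le\Theta\le3$, we have $|\chi_r|\le2(2/3)^ke^{-|x-\mu|}\le\bar\chi_\mu$.

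\emph{Step 3: integration.} Write $G=(S+r)\Phi_r(B)G+\chi_r(B)G$. Both $(\widehat S+r)^{-1}$ and $(S+r)^{-1}$ lie between $0$ and $r^{-1}I$. The resolvent identity therefore gives
\begin{equation}\label{eq:res}
\big\|\big((\widehat S+r)^{-1}-(S+r)^{-1}\big)G\big\|_2\le\frac{\|(\widehat S-S)\Phi_r(B)G\|_2+\|\chi_r(B)G\|_2}r.
\end{equation}
We integrate against $(1+r)^{-2}\dd r$ over $r\ge e^{-L}$. Since $\Phi_r\in\cX_{CL}$ and $\Psi_L(0)\le L+1$, the first summand yields the last term in the lemma. The second contributes at most $C(3/4)^L\|G\|_2+\int_1^L\|\bar\chi_\mu(B)G\|_2\dd\mu$.

The indicator in $\bar\chi_\mu(x)$ forces $\mu\le4x/3$ and confines $\mu$ to an interval of length $Cx^2/L$. Hence
\[
\int_1^L\mu^{2\alpha}\bar\chi_\mu(x)^2\dd\mu\le CL^{-1}(1+x)^{2+2\alpha},\qquad x\ge0.
\]
By the Cauchy--Schwarz inequality and the spectral theorem,
\begin{align*}
\Big(\int_1^L\|\bar\chi_\mu(B)G\|_2\dd\mu\Big)^2&\le\int_1^L\mu^{-2\alpha}\dd\mu\int_1^L\mu^{2\alpha}\|\bar\chi_\mu(B)G\|_2^2\dd\mu\\
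&\le\frac{CL^{-2\alpha}}{1-2\alpha}\|(I+B)^{1+\alpha}G\|_2^2.
\end{align*}
This bounds $(\Psi_L(\widehat S)-\Psi_L(S))G$. Finally,
\[
0\le(\Psi-\Psi_L)(e^{-x})\le\log(1+e^{x-L})\le CL^{-\alpha}(1+x)^{1+\alpha},
\]
as one sees by treating $x\le L/2$ and $x>L/2$ separately.
\end{proof}

Now let Assumption \ref{ass:sa} hold with $\gamma<1$. Put $\alpha=\gamma/2$ and $\eta=\Delta^\alpha$, so that $\|B^\alpha Q\|_2\le M\eta$. Since $(1+b)^{1+\alpha}(1-e^{-b})^2/b\le Cb^\alpha$ for $b>0$, formula \eqref{eq:G} gives
\begin{equation}\label{eq:G1}
\|(I+B)^{1+\alpha}G_1\|_2\le C\eta.
\end{equation}

\begin{lemma}\label{lem:S}
With probability at least $1-C/N$,
\[
\sup_{0\le t\le N/2-2}\|(\widehat S-S)e^{-tB}G_1\|_2\le C\eta N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $\Sigma_t=\int_0^te^{-\tau B}Qe^{-\tau B}\dd\tau$, so that $\tr\Sigma_t\le Mt$. Given the past up to time $i\Delta$, the variable $Z_{i+k}$ is Gaussian with mean $S^kZ_i$ and covariance $\Sigma_k$. Expanding in eigenvectors shows that, for $n_0\le j\le i\le n$,
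\begin{equation}\label{eq:mom}
\E\|Z_i-Z_j\|^2\le(i-j)\tr Q+n\Big(\frac{i-j}j\Big)^2\E\|X_0\|^2\le C(i-j),
\end{equation}
and $\E\|Z_i\|^2\le Cn$.

We use the following variational principle. Let $F$ be a jointly measurable random field on a finite-dimensional space with $\E e^{F(x)}\le1$ for all $x$, and let $\pi$ be a probability measure. Then, with probability at least $1-1/N$,
\begin{equation}\label{eq:DV}
\int F\dd\nu\le\mathrm{KL}(\nu,\pi)+\log N\quad\text{for all probability measures }\nu.
\end{equation}
Indeed, $\int e^F\dd\pi\le N$ with that probability, and Jensen's inequality gives \eqref{eq:DV}.

In Steps 1 and 3 we apply this on an increasing sequence of finite-dimensional subspaces with dense union, compressing all operators to them. Compression does not increase the traces and determinants that occur. The resulting inequalities \eqref{eq:low0} and \eqref{eq:noise0} thus have dimension-free constants. The events on which they hold decrease with the subspace, so they extend to $H$ with the same probability bounds.

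\emph{Step 1: a lower bound for $\Lambda$.} Let $J=\lfloor(n-1-n_0)/N\rfloor\asymp n/N$ and
\[
\widehat\Sigma=J^{-1}\sum_{j=1}^J(Z_{n_0+jN}-Z_{n_0+(j-1)N})^{\otimes2}\le CN\widehat C_0.
\]
By \eqref{eq:mom}, $\tr\widehat\Sigma\le N^2$ with probability at least $1-C/N$. A real Gaussian variable $Y$ with variance $v$ and any mean satisfies $\E e^{-Y^2}\le(1+2v)^{-1/2}$. Successive conditioning shows that \eqref{eq:DV} applies to
\[
F(x)=\tfrac J2\log(1+2\langle\Sigma_Nx,x\rangle)-J\langle\widehat\Sigma x,x\rangle.
\]
Take $\pi=\cN(0,I/(10N^2))$, and let $\nu$ be its translate by a vector $x_0$ with $\langle\Sigma_Nx_0,x_0\rangle=1$. By symmetry, $\langle\Sigma_Nx,x\rangle\ge1$ with $\nu$-probability at least $1/2$. Thus
\[
\tfrac14\log3\le\langle\widehat\Sigma x_0,x_0\rangle+\tfrac1{10}+(5N^2\|x_0\|^2+\log N)/J.
\]
For large $n$, homogeneity gives
\begin{equation}\label{eq:low0}
\Sigma_N\le10\big(\widehat\Sigma+5N^2J^{-1}I\big)\le CN\Lambda^2.
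\end{equation}

\emph{Step 2: the effective dimension.} Let $\ell=\log\det(I+\widehat C_0/\rho)$. Split $\cI$ into consecutive blocks of length $N^5$, the last possibly shorter. Write each $Z_i$ as the first value in its block plus a remainder. This gives $\widehat C_0\le2C'+2C''$ with $C',C''\ge0$. Here $C'$ has rank at most $Cn/N^5$ and $\E\tr C'\le Cn$, while $\E\tr C''\le CN^5$ by \eqref{eq:mom}. By concavity of $\log\det$,
\[
\ell\le\operatorname{rank}(C')\log(1+2\tr C'/\rho)+2\tr C''/\rho.
\]
So $\E\ell\le CnN^{-5}\log n$, and $\ell\le nN^{-4}\log n$ with probability at least $1-C/N$.

\emph{Step 3: the regression noise.} Put $\xi_{i+1}=Z_{i+1}-SZ_i$ and $\Xi=\widehat C_1-S\widehat C_0=n^{-1}\sum_{\cI}\xi_{i+1}\otimes Z_i$. By successive conditioning, \eqref{eq:DV} applies to
\[
F(x,y)=n\langle\Xi y,x\rangle-\tfrac n2\langle\Sigma_1x,x\rangle\langle\widehat C_0y,y\rangle.
\]
Take
\[
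\pi=\cN(0,I)\times\cN(0,(n\rho)^{-1}I),\qquad\nu=\cN(x_0,I)\times\cN(y_0,(n\Lambda^2)^{-1}).
\]
Then $2\,\mathrm{KL}(\nu,\pi)\le\|x_0\|^2+n\rho\|y_0\|^2+\ell$. Since $\tr(\widehat C_0\Lambda^{-2})\le\ell$,
\[
\int F\dd\nu\ge n\langle\Xi y_0,x_0\rangle-\tfrac12\big(\langle\Sigma_1x_0,x_0\rangle+M\big)\big(n\langle\widehat C_0y_0,y_0\rangle+\ell\big).
\]
Hence, for all $y_0$ and all $x_0$ with $\langle(\Sigma_1+\rho I)x_0,x_0\rangle\le1$,
\begin{equation}\label{eq:noise0}
\langle\Xi y_0,x_0\rangle\le C\langle\Lambda^2y_0,y_0\rangle+C(\ell+\rho^{-1}+\log N)/n.
\end{equation}
Optimizing over $y_0$ and using Step 2, we obtain $\|(\Sigma_1+\rho I)^{-1/2}\Xi\Lambda^{-1}\|^2\le CN^{-4}\log n$. By \eqref{eq:low0}, $\Sigma_1+\rho I\le CN\Lambda^2$. Therefore
\[
\kappa:=\|\Lambda^{-1}\Xi\Lambda^{-1}\|\le C/N.
\]

\emph{Step 4: the error of $\widehat S$.} The operator $PSP$ is admissible in the definition of $\widehat S$, and its criterion is $\|P\Lambda^{-1}\Xi\Lambda^{-1}\|\le\kappa$. So $D=\widehat S-S$ satisfies $\|\Lambda^{-1}D\widehat C_0\Lambda^{-1}\|\le2\kappa$ and $\|D\|\le1$. As $D$ is self-adjoint, $\Lambda^2D+D\Lambda^2=\Lambda Y\Lambda+2\rho D$ with $\|Y\|\le4\kappa$. Solving this Lyapunov equation gives
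\[
D=\int_0^\infty e^{-t\Lambda^2}(\Lambda Y\Lambda+2\rho D)e^{-t\Lambda^2}\dd t.
\]
We have $\int_0^\infty\|\Lambda e^{-t\Lambda^2}v\|^2\dd t=\|v\|^2/2$, $\|e^{-t\Lambda^2}\|\le e^{-t\rho}$ and $\|e^{-t\Lambda^2}v\|\le t^{-1/2}\|\Lambda^{-1}v\|$. Thus
\begin{equation}\label{eq:Dv}
\|Dv\|\le2\kappa\|v\|+C\sqrt\rho\,\|\Lambda^{-1}v\|,\qquad v\in H.
\end{equation}

\emph{Step 5: the orbit of $G_1$.} By \eqref{eq:G}, $G_1=(I-S)^2\Sigma_\infty$. Put $G'=(I-S)^2\Sigma_{N/2}$. Since $\|(I-S)^2e^{-\tau B}B^{-\alpha}\|\le C\tau^{\alpha-2}$, we have
\[
\|G_1-G'\|_2\le C\eta N^{\alpha-1}\le C\eta N^{-1/2},\qquad\|G'\|_2\le C\eta.
\]
For $t\le N/2$, \eqref{eq:low0} gives $e^{-tB}\Sigma_{N/2}e^{-tB}\le\Sigma_N\le CN\Lambda^2$. Hence
\[
\|\Lambda^{-1}e^{-tB}\Sigma_{N/2}\|_2\le\|\Lambda^{-1}e^{-tB}\Sigma_{N/2}^{1/2}\|\,(\tr\Sigma_{N/2})^{1/2}\le CN.
\]
Expanding $(I-S)^2$, we get $\|\Lambda^{-1}e^{-tB}G'\|_2\le CN$ for $t\le N/2-2$. By \eqref{eq:Dv},
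\[
\|De^{-tB}G_1\|_2\le C\big(\eta N^{-1}+N\sqrt\rho+\eta N^{-1/2}\big).
\]
Finally, $N\sqrt\rho=N^6n^{-1/2}\le C\eta/N$ by the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
\emph{Upper bounds.} The spectral theorem gives $\|K_\tau\|\le C/(1+\tau)$. For $i\ge n_0$, the first term in \eqref{eq:U} thus has norm at most $Cn^{-1/2}\|X_0\|$. The lag-zero and lag-one covariances of the second term differ from $G_0$ and $-G_1$ by at most $C/n$ in $\mathcal L_2(H)$. Apply Lemma \ref{lem:var} with $F(\tau)=K_\tau Q^{1/2}$, and with $F'=F$ or $F'(\tau)=F(\tau-1)\one_{\tau>1}$. This yields
\[
\E\|\widehat G_0-G_0\|_2^2+\E\|\widehat G_1-G_1\|_2^2\le C/n.
\]
By \eqref{eq:G}, $|(\Psi(S)G_1)_{jk}|\le\min(1,b_j)|Q_{jk}|$, so $\|\Psi(S)G_1\|_2\le C\Delta^{\min(\gamma,1)/2}$. With \eqref{eq:identity} this settles the case $\gamma\ge1$.

For $\gamma<1$, \eqref{eq:identity} gives
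\[
\|\widetilde Q-Q\|_2\le\|\widehat G_0-G_0\|_2+2(L+1)\|\widehat G_1-G_1\|_2+2\|(\Psi_L(\widehat S)-\Psi(S))G_1\|_2.
\]
We have $e^{C_1L}=N^{1/4}$. On the event of Lemma \ref{lem:S}, Lemma \ref{lem:log} and \eqref{eq:G1} bound the last norm by $C\eta(L^{-\alpha}+N^{-1/4})$. On the complement, which has probability at most $C/N$, that norm is at most $CL\eta$. Since $L\asymp\log n$, the risk is at most $C\eta(\log n)^{-\alpha}$.

\emph{Lower bounds.} Let $X_0=0$, and let $(\lambda,e)$ be an eigenpair of the negative Dirichlet Laplacian $A_0$ with $\|e\|=1$. If $A=aA_0$ for a number $a>0$ and $Q=\mu e^{\otimes2}$, the data form a scalar autoregression with coefficient $e^{-a\lambda\Delta}$ and innovation variance $\mu(1-e^{-2a\lambda\Delta})/(2a\lambda)$.

First fix $\lambda$, take $a=1$, and compare a small constant $\mu$ with $\mu(1+n^{-1/2})$. The divergence is at most $1/4$, which gives the bound $c\sqrt\Delta$.

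Next choose $\lambda\in[n\log n,2n\log n]$, which is possible by Weyl's law. For $a\in\{1,2\}$ put $\mu_a=ca\lambda^{-\gamma/2}/(1-e^{-2a\lambda\Delta})$. For small $c$ both triples lie in $\mathcal S_\gamma(M)$. Their innovation variances agree and both coefficients are at most $1/n$, so the divergence is at most $1/n$. Since $\mu_2-\mu_1\asymp(n\log n)^{-\gamma/2}$, the proof is complete.
\end{proof}

\subsection{Proofs of Section \ref{sec:sampling}}
\begin{proof}[Proof of Lemma \ref{lem:R}]
The closures of the cells meeting $\omega_J$ lie in $2\omega_J$. For a polynomial $\pi$ of degree less than $m$, scaling and equivalence of norms give
\[
\|O\pi-\pi\|_{L^2(\omega_J)}\le h|\omega_J|^{1/2}\sup_{2\omega_J}|\nabla\pi|\le C\frac h\delta\|\pi\|_{L^2(\omega_J)}.
\]
For small $c_0$ it follows that $\|\pi\|_{L^2(\omega_J)}\le2\|O\pi\|_{L^2(\omega_J)}$. So the least squares solution is unique, linear in $Of$ and exact on polynomials, and $\|\Pi_Jf\|_{L^2(\omega_J)}\le2\|Of\|_{L^2(\omega_J)}$. Since $J$ lies within $C\delta$ of $\omega_J$, we have $\sup_J|\pi|\le C\delta^{-d/2}\|\pi\|_{L^2(\omega_J)}$. The Riesz representation theorem gives $r_x$. In settings (A) and (B), $\|Of\|_{L^2(\omega_J)}\le\|f\|_{L^2(2\omega_J)}$, and the balls $2\omega_J$ have bounded overlap.
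\end{proof}

\subsection{Proofs of Section \ref{sec:theory}}
For a function $g$ of $z=(x,y)\in\R^{2d}$, let $\tn g$ denote $\|g\|_{L^2}$ in settings (A) and (B), and $\|g\|_{*,\delta}$ in setting (C). Functions defined only on $\cD^2$ are extended by zero. This norm is monotone in $|g|$ and translation invariant. Applying Lemma \ref{lem:R} in both variables gives
\begin{equation}\label{eq:RR}
\|(R\otimes R)g\|_{L^2(\cD^2)}\le C\tn{g\one_{\cD_\delta^2}}.
\end{equation}
Throughout, $f=q_\delta$. Assumption \ref{ass:q}, Plancherel's theorem and \eqref{eq:PP} yield
\begin{equation}\label{eq:f}
\tn{q-f}+\delta^m\|\nabla^mf\|_{*,\delta}\le C\delta^s,\qquad\tn{f(\cdot+u)-f}\le C|u|^{\min(s,1)},
\end{equation}
as well as $\tn f\le C$. We also need the size of $f$ near the boundary.

\begin{lemma}\label{lem:layer}
Let $r\ge\delta\ge\sqrt\Delta$. Put $l_n=\log n$ if $s=1$ and $l_n=1$ otherwise.
\begin{enumerate}[label=(\alph*)]
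\item $\tn{f\one_{\max(d_x,d_y)\le r}}\le Cl_nr^{\min(s,1)}$.
\item If $s>1$, then $\tn{\nabla f\,\one_{\min(d_x,d_y)\le r}}\le Cr^\epsilon$ for some $\epsilon=\epsilon(s)>0$.
\item If $s\le1$ and $q$ vanishes outside $\overline\cD^2$, then $\tn{f\one_{\cD^2}\one_{\min(d_x,d_y)\le r}}\le Cr^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Decompose $f=\sum_{0\le j\le\log_2(1/\delta)}f^j$ dyadically, where $\widehat{f^j}$ is supported in $|\xi|\le2^{j+2}$ and $\|f^j\|_{L^2}\le C2^{-js}$. As $\cD$ is Lipschitz, the set $\{d_x\le2r\}$ fills at most a fraction $C\min(1,2^jr)$ of any cube of side $2^{-j}$ in $\R^d$. Bound $f^j$ by its supremum near each product of two such cubes, and apply \eqref{eq:PP} at scale $2^{-j}$. This bounds the norms in (a) and (b) by
\[
C\sum_j2^{-js}\min(1,2^jr)\qquad\text{and}\qquad C\sum_j2^{j(1-s)}\min(1,2^jr)^{1/2},
\]
which proves both claims.

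For (c), the Lipschitz property provides finitely many vectors $v_k\in\R^{2d}$ such that each $z\in\cD^2$ with $\min(d_x,d_y)\le r$ satisfies $z+rv_k\notin\overline\cD^2$ for some $k$. For this $k$,
\[
|f(z)|\le|f(z)-f(z+rv_k)|+|(f-q)(z+rv_k)|.
\]
Summing over $k$ and applying \eqref{eq:f} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By \eqref{eq:U}, $RU_i=w_i+\zeta_i$. Here $w_i=\sqrt n\,RK_iX_0$, and $\zeta_i$ is as in Lemma \ref{lem:var}, where $F(\tau)$ has the kernel $RK_\tau\sigma\,\one_{\tau\le n}\in L^2(\cD;H)$.

\emph{Step 1: variance and initial value.} By \eqref{eq:k}, $K_\tau$ has norm at most $C/(1+\tau)$ on both $L^2(\cD;H)$ and $L^\infty(\cD;H)$. We use the first bound in settings (A) and (B) and the second in setting (C). With Lemma \ref{lem:R} we get $\|F(\tau)\|_2\le C/(1+\tau)$. So the average of the $\zeta_i^{\otimes2}$ has variance at most $C/n$.

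For $i>n_1$, \eqref{eq:k} and the Cauchy--Schwarz inequality give
\[
\|w_i\|\le C\sqrt n\sup_\cD|K_iX_0|\le Cn^{-1/2}(\log n)^{1+d/4}\|X_0\|.
\]
By independence and Lemma \ref{lem:var},
\[
\E\Big\|\sum_iw_i\otimes\zeta_i\Big\|_2^2\le C\max_i\E\|w_i\|^2\sum_{i,j}c_{i-j}\le C(\log n)^{4+d/2}.
\]
Thus the terms of $\widehat Q$ that involve $X_0$ are at most $Cn^{-1}(\log n)^C$ in $L^2(\Omega;\mathcal L_2)$.

\emph{Step 2: reduction of the bias.} The kernel of $\E\zeta_i^{\otimes2}$ is $(R\otimes R)\mathcal M_iq$, where $\mathcal M_i=\int_0^iK_\tau\otimes K_\tau\dd\tau$. By \eqref{eq:k} and Minkowski's inequality, $\tn{\mathcal M_ig}\le C\tn g$. So replacing $q$ by $f$ costs at most $C\delta^s$. The operator $R\otimes R$ is local at scale $\delta$, is bounded in the supremum norm and reproduces polynomials of degree less than $m$. Taylor's formula and \eqref{eq:f} give $\|(R\otimes R)f-f\|_{L^2(\cD^2)}\le C\delta^s$.

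For $z=(x,y)\in\cD^2$ write $\mathcal M_if-f=\int_0^i(\mathrm I_\tau+\mathrm{II}_\tau)\dd\tau$, where
\begin{align*}
\mathrm I_\tau(z)&=\int_{\cD^2}k_\tau(x,x')k_\tau(y,y')\big(f(z')-f(z)\big)\dd z',\\
\mathrm{II}_\tau(z)&=f(z)\big(K_\tau1(x)\,K_\tau1(y)-\one_{\tau\le1}\big).
\end{align*}
Put $\mathrm I=\int_0^n|\mathrm I_\tau|\dd\tau$ and $\mathrm{II}=\int_0^n|\mathrm{II}_\tau|\dd\tau$. By \eqref{eq:RR}, uniformly in $1\le i\le n$,
\begin{equation}\label{eq:bias}
\|\E\zeta_i^{\otimes2}-Q\|_2\le C\big(\delta^s+\tn{\mathrm I}+\tn{\mathrm{II}\,\one_{\cD_\delta^2}}\big).
\end{equation}
By \eqref{eq:k} and \eqref{eq:f},
\[
\tn{\mathrm I}\le C\int_0^n(1+\tau)^{-2}t_\tau^{\min(s,1)/2}\dd\tau\le C\Delta^{\min(s,1)/2}\le C(\sqrt\Delta+\delta^s).
\]

\emph{Step 3: the boundary layer.} Lemma \ref{lem:heat}(i) gives
\[
|K_\tau1(x)-\one_{\tau\le1}|\le\frac C{1+\tau}\big(t_\tau+e^{-cd_x^2/t_\tau}\big).
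\]
For $\tau>1$ we apply this to both factors in $\mathrm{II}_\tau$. Since $\int_0^\infty u^{-2}e^{-cr^2/(u\Delta)}\dd u=\Delta/(cr^2)$, we obtain
\begin{equation}\label{eq:II}
\mathrm{II}\le C|f|\Big(\Delta\log n+e^{-c\min(d_x,d_y)^2/\Delta}+\frac\Delta{\max(d_x,d_y)^2}\Big).
\end{equation}
In the Neumann case only the first term occurs, and the proof is complete.

In the Dirichlet case under (i), the last two terms in the bracket are at most $C\Delta/\min(d_x,d_y)^2$. Split $\cD_\delta^2$ into the sets where this minimum lies in $[2^k\delta,2^{k+1}\delta)$, $k\ge0$. By Lemma \ref{lem:layer}(c), their total contribution is at most $C\Delta\sum_k(2^k\delta)^{s-2}\le C\delta^s$.

Under (ii), the second term is at most $e^{-c(\log n)^2}$ on $\cD_\delta^2$. For the third we split in the same way according to $\max(d_x,d_y)$ and use Lemma \ref{lem:layer}(a). Its contribution is at most $Cl_n\Delta\,\delta^{\min(s,1)-2}$. This is bounded by $C\delta^s$ if $s<1$, by $C\sqrt\Delta$ if $s=1$, and by $C\sqrt\Delta/\log n$ if $s>1$.
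\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We keep the notation of the previous proof. The terms involving $X_0$ are negligible. By the choice of $\delta$ and Step 3, the first and third terms in \eqref{eq:bias} are $o(\sqrt\Delta)$. We show the same for $\tn{\mathrm I}$.

Let $s'=\min(s,3/2)$. By \eqref{eq:PP}, $\tn{f(\cdot+u)-f-u\cdot\nabla f}\le C|u|^{s'}$. So the remainder in the linearization of $f(z')-f(z)$ contributes at most $C\Delta^{s'/2}=o(\sqrt\Delta)$. The linear part contributes pointwise at most $C\sqrt\Delta\,|\nabla f(z)|(v_n(x)+v_n(y))$, where
\[
v_n(x)=\int_0^n\frac{\sqrt n}{1+\tau}\Big|\int_\cD k_\tau(x,x')(x'-x)\dd x'\Big|\dd\tau.
\]
By \eqref{eq:k} the integrand is at most $C(1+\tau)^{-3/2}$. Hence $v_n\le C$. By Lemma \ref{lem:heat}(ii) and dominated convergence, $v_n\to0$ almost everywhere, and locally uniformly if $a$ is continuous. In settings (A) and (B) we conclude by dominated convergence, since $\nabla f\to\nabla q$ in $L^2$. In setting (C) we use the uniform convergence on $\cD_r^2$ and Lemma \ref{lem:layer}(b) on its complement, and then let $r\to0$. Thus the bias is $o(\sqrt\Delta)$.

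It remains to treat the centred sum. Put $F^0(\tau)=Q^{1/2}\one_{\tau\le1}$, which corresponds to $\zeta_i^0=\sqrt n(W_{i\Delta}-W_{(i-1)\Delta})$. We claim that $F(\tau)\to F^0(\tau)$ in $\mathcal L_2(H)$ for each $\tau>0$. If $\sigma$ is bounded and continuous, then $S(t)\sigma\to\sigma$ locally uniformly, by \eqref{eq:gauss} and Lemma \ref{lem:heat}(i). By Lemma \ref{lem:R}, $RK_\tau\sigma\to\sigma\one_{\tau\le1}$ pointwise and boundedly. In settings (A) and (B) the claim extends to all $\sigma\in L^2(\cD;H)$ by density.

Dominated convergence now gives $\|F-F^0\|_{L^2}\to0$. Write
\[
\zeta_i^{\otimes2}-(\zeta_i^0)^{\otimes2}=(\zeta_i-\zeta_i^0)\otimes\zeta_i+\big((\zeta_i-\zeta_i^0)\otimes\zeta_i^0\big)^*.
\]
By Lemma \ref{lem:var}, the centred sum of these differences is $o(\sqrt n)$ in $L^2(\Omega;\mathcal L_2)$. The variables $(\zeta_i^0)^{\otimes2}$ are i.i.d.\ in $\mathcal L_2(H)$ with mean $Q$ and covariance $\Gamma$. Since $n_1=o(n)$, the central limit theorem in Hilbert spaces completes the proof.
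\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The upper bound is Theorem \ref{thm:rate}; for $h>c_0\delta_0$ the zero estimator suffices. For the lower bounds take $X_0=0$, Neumann conditions, $\mathbf b=0$ and $a_0=0$.

All kernels below are $\mu$ times a fixed trigonometric polynomial in $(kx,ky)$ with $k\ge1$. We extend them with a fixed smooth cutoff. Their derivatives of order $j$ are then bounded by $C\mu k^j$. Hence $\|q\|_{H^s}\le C\mu k^s$ and $\|q-q_r\|_{*,r}\le C\mu\min(1,(kr)^m)$. So Assumption \ref{ass:q} holds in every setting if $\mu=ck^{-s}$ with $c$ small.

\emph{The term $\sqrt\Delta$.} Take $a=I$ and the constant kernels $\mu$ and $\mu(1+n^{-1/2})$. The data are equivalent to $n$ independent Gaussian increments, and the divergence is at most $1/4$.

\emph{The term $h^s$.} Let the cells have side $1/N_h$. Put $k=\pi N_h$, $e(x)=\sqrt2\cos(kx_1)$ and $a=I$. The eigenfunction $e$ has mean zero on each cell and vanishes at each centre. So $Q=\mu e^{\otimes2}$ and $Q=0$ generate the same data, and $\mu\asymp h^s$.

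\emph{The term $\Delta^{s/2}$ for $d\ge2$.} Let $k$ be the smallest positive multiple of $\pi$ with $k^2\ge4\pi n$, and put $\epsilon=\pi n/k^2\in[1/16,1/4]$. Write $\mathsf c_j=\cos(kx_j)$ and $\mathsf s_j=\sin(kx_j)$. Let $a^\pm=I\pm\epsilon a'$, where $a'$ vanishes outside its upper left block
\[
\begin{pmatrix}\mathsf c_1\mathsf c_2&-2\mathsf s_1\mathsf s_2\\2\mathsf s_1\mathsf s_2&-\mathsf c_1\mathsf c_2\end{pmatrix}.
\]
Both coefficients satisfy Assumption \ref{ass:ell}. In the first two coordinates,
\[
a'\nabla\mathsf c_1=-k\,(\mathsf s_1\mathsf c_1\mathsf c_2,\;2\mathsf s_1^2\mathsf s_2),\qquad
a'\nabla\mathsf c_2=k\,(2\mathsf s_1\mathsf s_2^2,\;\mathsf c_1\mathsf s_2\mathsf c_2).
\]
These fields have zero normal component on $\partial\cD$, and their divergences are $-k^2\mathsf c_2$ and $k^2\mathsf c_1$. So the operators $A^\pm$ leave the plane with orthonormal basis $\sqrt2\mathsf c_1,\sqrt2\mathsf c_2$ invariant. On this plane they act as
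\[
\mathsf A_\pm=k^2\begin{pmatrix}1&\mp\epsilon\\\pm\epsilon&1\end{pmatrix}.
\]
Since $\epsilon k^2\Delta=\pi$, we have $e^{-\Delta\mathsf A_\pm}=-e^{-k^2\Delta}I$. Put $\mathsf C=\mu k^{-2}\operatorname{diag}(1,2)$, and let $Q^\pm$ be the covariances supported on the plane with matrices
\[
\mathsf A_\pm\mathsf C+\mathsf C\mathsf A_\pm^\top=\mu\begin{pmatrix}2&\mp\epsilon\\\mp\epsilon&4\end{pmatrix}.
\]
In both models the sampled process is an autoregression in the plane with coefficient $-e^{-k^2\Delta}I$ and innovation covariance
\[
\mathsf C-e^{-\Delta\mathsf A_\pm}\mathsf Ce^{-\Delta\mathsf A_\pm^\top}=(1-e^{-2k^2\Delta})\mathsf C.
\]
The two data laws are therefore identical, while $\|Q^+-Q^-\|_2\asymp\mu\asymp\Delta^{s/2}$.

\emph{The case $d=1$, $s<1$.} Repeat the last step in the proof of Theorem \ref{thm:log} with $\gamma=s$, $a\in\{1,2\}$ and the Neumann eigenfunction $\sqrt2\cos(kx)$, where $k^2\in[n\log n,2n\log n]$. Passing to discrete observations does not increase the divergence.
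\end{proof}

\end{document}
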